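\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand\la{\lambda}
\newcommand\z{\zeta}
\newcommand\w{\omega}
\newcommand\vL{\varLambda}
\newcommand\SA{\mathscr A}
\newcommand\SC{\mathscr C}
\newcommand\SE{\mathscr E}
\newcommand\SP{\mathscr P}
\newcommand\BB{\mathbf B}
\newcommand\BC{\mathbf C}
\newcommand\BP{\mathbf P}
\newcommand\BQ{\mathbf Q}
\newcommand\BZ{\mathbf Z}
\newcommand\Bd{\mathbf d}
\newcommand\Bs{\mathbf s}
\newcommand\Bt{\mathbf t}
\newcommand\Bla{{\boldsymbol\lambda}}
\newcommand\Bmu{{\boldsymbol\mu}}
\newcommand\Bnu{{\boldsymbol\nu}}
\newcommand\Brho{{\boldsymbol\rho}}
\newcommand\Bxi{{\boldsymbol\xi}}
\newcommand\BOm{{\boldsymbol\Omega}}
\newcommand\iv{^{-1}}
\newcommand\wt{\widetilde}
\newcommand\ol{\overline}
\newcommand\lp{\langle}
\newcommand\rp{\rangle}
\newcommand\Diag{\operatorname{Diag}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
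\newtheorem{prop}[thm]{Proposition}
\newcommand\para{\par\medskip\refstepcounter{thm}\textbf{\thethm.}\ }
\newcommand\rmk{\par\medskip\noindent\refstepcounter{thm}%
  \textbf{Remark \thethm.}\ }
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\title[The algorithm for Kostka functions]
{A short proof of the algorithm for Kostka functions
associated to complex reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shoji proved that the multi-parameter Kostka functions associated to
$r$-symbols of arbitrary defects are the unique solution of an explicit
matrix equation. We give a short proof, by showing that the known side of
this equation is the inverse matrix of a linear substitution of power sums.
A single Gaussian elimination then yields both the Hall-Littlewood functions
and the algorithm. We also show that the multi-parameter Kostka functions are
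rescalings of the one-parameter ones, and we recover Shoji's description of
the generalized Green functions of symplectic groups.
\end{abstract}

\maketitle

\begin{center}
{\sc Introduction}
\end{center}

\par\medskip
By a theorem of Lusztig [L2], the computation of generalized Green functions
of a finite reductive group rests on factoring a known matrix into block
triangular and block diagonal matrices. For classical groups these matrices
are indexed by symbols ([L1], [LS]). Shoji attached Hall-Littlewood functions
and Kostka functions to $r$-symbols in [S1], and found an algorithm of the
same kind for them. A version with $r$ parameters appeared in [S2]. In [S3]
he treated symbols of arbitrary defects and established the algorithm with
$r$ parameters ([S3, Thm.~4.4]). From its one-parameter form he deduced a
description of the generalized Green functions of $Sp_{2n}$. Kato [K1, 2] has
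interpreted the one-parameter equation in terms of graded modules, but for
the general theorem we know of no proof other than the original one.
\par
That proof runs as follows. The functions $P^{\pm}$ are constructed by a
two-sided orthogonalization, and their duals $Q^{\pm}$ are introduced. A
Cauchy kernel is expanded in three pairs of bases. Comparing the expansions
gives orthogonality relations for Green functions, which are then converted
into the equation for Kostka functions. Finally, the vanishing between
different defects is proved by a double induction.
\par
In this paper we replace these steps by one observation (Proposition 2.5). Let
$T$ be the substitution
$p_m(x^{(k)}) \mapsto p_m(x^{(k)}) - t_{k-1}^m\,p_m(x^{(k-1)})$.
Then Shoji's matrix $\BOm$ is the matrix of $T\iv$ in the Schur basis, and
hence is the transposed Gram matrix of that basis. The matrix equation is thus
a restatement of the conditions which define $P^{\pm}$. It is uniquely
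solvable because $T$ is the identity when the parameters vanish, and the
assertion on defects follows from uniqueness by a change of signs. No kernel,
dual function or Green function is needed. The whole proof consists of Lemma
1.4, 2.3, Proposition 2.5 and Theorem 3.2. It includes the existence of
$P^{\pm}$, and quotes only basic facts from [M, Chap.~I].
\par
The rest of the paper gives consequences. We derive Theorems 3.9, 4.6 and 5.9
of [S3] (Theorems 3.4, 4.2 and 5.3 below). We also prove that a rescaling of
the variables reduces $r$ parameters to one (Theorem 4.4), which simplifies
the algorithm itself.
\par
Our tools are not new. Block elimination underlies every form of the
Lusztig-Shoji algorithm; for its solvability through the non-vanishing of
minors in the case of Weyl groups, see [GM, \S 2]. For $r = 1$, the map $T$ is
the classical substitution $X \mapsto (1-t)X$ behind [M, III.4]. Its cyclic
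version occurs in the work of Orr and Shimozono on quiver Hall-Littlewood
functions [OS1, 2], and is called a matrix plethysm in [OS3]. They also
observed that their Kostka-Shoji polynomials for a cyclic quiver depend on
only one essential variable ([OS1, Lemma 2.20], [OS2, 1.3]). In view of [S2],
this covers the case of limit symbols. Theorem 4.4 extends their observation
to all symbols.

\section{$r$-symbols and block matrices}

\para % 1.1
Let $\SP_{n,r}$ be the set of $r$-tuples of partitions
$\Bla = (\la^{(1)}, \dots, \la^{(r)})$ of total size $n$. Fix integers
$n, e \ge 0$ and $0 \le \alpha < r$, and a sequence of integers
$\Bs = (s_1, \dots, s_r)$ with $0 \le s_k \le e$. A \emph{defect} is an element
of $\BZ^r/\BZ(1, \dots, 1)$ whose coordinate sum is $\alpha$ modulo $r$. Let $D$
be a finite set of defects, with an integer $0 \le n_{\Bd} \le n$ given for
each $\Bd \in D$. (In [S3, 1.2], $n_{\Bd}$ is a particular function of $n$ and
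$\Bd$. We allow any choice.)
\par
Take a large integer $N$, and represent each $\Bd \in D$ by the vector
$(m_1, \dots, m_r)$ with sum $\alpha + rN$. The \emph{$r$-symbol} of defect
$\Bd$ attached to $\Bla \in \SP_{n_{\Bd},r}$ is the array
\begin{equation*}
\tag{1.1.1}
\vL_{\Bd}(\Bla) = \bigl(\la^{(k)}_j + s_k + (m_k - j)e\bigr)
      _{1 \le k \le r,\ 1 \le j \le m_k}.
\end{equation*}
Let $Z_{n,D}$ be the set of all these symbols, and write $d(\vL)$ for the
defect of $\vL$.

\para % 1.2
Two symbols are \emph{similar}, $\vL \sim \vL'$, if they have the same
multiset of entries. Put $a(\vL) = \sum\min(u,v) - a_0$. Here the sum is over
the unordered pairs of entries $u, v$ in distinct positions of $\vL$, and $a_0$
is the same sum for the array (1.1.1) with $\Bla$ empty and
$(m_1, \dots, m_r) = ((N+1)^{\alpha}, N^{r - \alpha})$. Raising $N$ by one adds
$e$ to every entry and inserts new smallest entries $s_1, \dots, s_r$, so
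neither notion depends on $N$. We fix a total order $\preceq$ on $Z_{n,D}$ for
which the similarity classes are intervals, and such that $a(\vL) > a(\vL')$
implies $\vL \prec \vL'$.

\para % 1.3
Matrices indexed by $Z_{n,D}$ are divided into blocks by the similarity
classes. By \emph{unitriangular} we mean block lower triangular with identity
diagonal blocks. We call a matrix over a commutative ring \emph{regular} if,
for each $j$, its principal minor on the first $j$ classes is a unit. The
following lemma is Gaussian elimination.

\begin{lem} % 1.4
Let $M$ be a regular matrix over a commutative ring.
\begin{enumerate}
\item
There is a unique decomposition $M = \BP_-\BB\,{}^t\BP_+$ with $\BP_{\pm}$
unitriangular and $\BB$ block diagonal.
\item
This decomposition commutes with ring homomorphisms.
\item
If $E, E'$ are invertible diagonal matrices, the factors
$\BP_-, \BB, \BP_+$ for $EME'$ are $E\BP_-E\iv$, $E\BB E'$, $E'\BP_+(E')\iv$.
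\end{enumerate}
\end{lem}

\begin{proof}
Separate the first class from the others. The equation
\begin{equation*}
\begin{pmatrix} M_{11} & M_{12} \\ M_{21} & M_{22} \end{pmatrix}
= \begin{pmatrix} I & 0 \\ X & \BP_-' \end{pmatrix}
  \begin{pmatrix} B_1 & 0 \\ 0 & \BB' \end{pmatrix}
  \begin{pmatrix} I & Y \\ 0 & {}^t\BP_+' \end{pmatrix}
\end{equation*}
is equivalent to
\begin{equation*}
\tag{1.4.1}
\begin{gathered}
B_1 = M_{11}, \qquad X = M_{21}M_{11}\iv, \qquad Y = M_{11}\iv M_{12}, \\
\BP_-'\BB'\,{}^t\BP_+' = M_{22} - M_{21}M_{11}\iv M_{12}.
\end{gathered}
\end{equation*}
The last matrix is regular, since its leading block minors are those of $M$
divided by $\det M_{11}$. So (i) follows by induction on the number of
classes. In (ii) and (iii) the new matrix is regular, and the stated factors
have the required shape and product, so uniqueness applies.
\end{proof}

\section{Symmetric functions and a cyclic substitution}

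\para % 2.1
In this section $n$ is an arbitrary degree. Let $\Xi = \bigoplus_n\Xi^n$ be
the $\BQ$-algebra of functions symmetric in each of $r$ infinite sets of
variables $x^{(1)}, \dots, x^{(r)}$. The upper index is read modulo $r$, and
scalars are extended when necessary. The algebra $\Xi$ is freely generated by
the power sums $p^{[k]}_m = p_m(x^{(k)})$, $m \ge 1$. For
$\Bla \in \SP_{n,r}$ put $s_{\Bla} = \prod_k s_{\la^{(k)}}(x^{(k)})$, and
define $h_{\Bla}$ and $m_{\Bla}$ likewise from the complete and the monomial
symmetric functions. By [M, I.4], there is a bilinear form on $\Xi^n$ with
\begin{equation*}
\tag{2.1.1}
\lp s_{\Bla}, s_{\Bmu}\rp_0 = \lp h_{\Bla}, m_{\Bmu}\rp_0
   = \delta_{\Bla,\Bmu}.
\end{equation*}

\para % 2.2
Fix a primitive $r$-th root of unity $\z$, and put
\begin{equation*}
p^{(a)}_m = \sum_{k=1}^r\z^{(a-1)(k-1)}p^{[k]}_m, \qquad
p_{\Bnu} = \prod_{a=1}^r\prod_{j=1}^{l(\nu^{(a)})}p^{(a)}_{\nu^{(a)}_j}.
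\end{equation*}
Regard $W_{n,r} = S_n \ltimes (\BZ/r\BZ)^n$ as a group of monomial matrices of
size $n$. An element has type $\Bnu$ if the parts of $\nu^{(a)}$ are the
lengths of those cycles whose non-zero entries have product $\z^{a-1}$. Let
$w_{\Bnu}$ be such an element. Its centralizer has order
$z_{\Bnu} = \prod_a r^{l(\nu^{(a)})}z_{\nu^{(a)}}$, where
$z_{\nu} = \prod_m m^{\ell_m}\ell_m!$ for
$\nu = (1^{\ell_1}2^{\ell_2}\cdots)$. With the irreducible characters
$\chi^{\Bla}$ labelled as in [S3], the Frobenius formula
([M, I, Appendix B]) reads
\begin{equation*}
\tag{2.2.1}
p_{\Bnu} = \sum_{\Bla}\chi^{\Bla}(w_{\Bnu})s_{\Bla}, \qquad
s_{\Bmu} = \sum_{\Brho}z_{\Brho}\iv\,\ol{\chi^{\Bmu}(w_{\Brho})}\,p_{\Brho}.
\end{equation*}

\para % 2.3
Let $\Bt = (t_1, \dots, t_r)$ be indeterminates, indexed modulo $r$. The
functions $q^{\pm}_{\Bla}$ of [S3, 2.3] are defined by
\begin{gather*}
\tag{2.3.1}
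\sum_{j \ge 0}q^{(k)}_{j,\pm}(x;t)u^j
  = \prod_i\frac{1 - tux_i^{(k \mp 1)}}{1 - ux_i^{(k)}}
  = \exp\sum_{m \ge 1}\frac{u^m}{m}\bigl(p_m^{[k]} - t^mp_m^{[k \mp 1]}\bigr),
\\
q^+_{\Bla} = \prod_{k,i}q^{(k)}_{\la^{(k)}_i,+}(x;t_{k-1}), \qquad
q^-_{\Bla} = \prod_{k,i}q^{(k)}_{\la^{(k)}_i,-}(x;t_k).
\end{gather*}
Let $\SA$ be the ring of fractions $f/g$ with $f, g \in \BQ[\Bt]$ and
$g(\mathbf 0) \ne 0$. Its units are the elements which do not vanish at
$\Bt = \mathbf 0$. Define an $\SA$-algebra endomorphism $T$ of
$\SA\otimes\Xi$ by
\begin{equation*}
\tag{2.3.2}
Tp_m^{[k]} = p_m^{[k]} - t_{k-1}^m\,p_m^{[k-1]}.
\end{equation*}
It preserves degrees and becomes the identity at $\Bt = \mathbf 0$. So its
determinant in each degree is a unit, and $T$ is invertible over $\SA$.
\par
For $t = 0$, the series (2.3.1) generates the $h_j(x^{(k)})$. Hence
$q^+_{\Bla} = Th_{\Bla}$. In particular the $q^+_{\Bla}$ form a basis, and
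Shoji's bilinear form is defined by
$\lp q^+_{\Bla}, m_{\Bmu}\rp = \delta_{\Bla,\Bmu}$. By (2.1.1),
\begin{equation*}
\tag{2.3.3}
\lp f, g\rp = \lp T\iv f, g\rp_0.
\end{equation*}

\para % 2.4
We recall the input of the algorithm ([S3, 2.6, 2.9, 4.3]; see Remark 2.6).
For $1 \le a,b \le r$ and $m \ge 1$, put
\begin{equation*}
\gamma_{a,b}(m) = \delta_{a,b}
    - \frac{\z^{a-1}}{r}\sum_{k=1}^r\z^{(a-b)(k-1)}t_k^m.
\end{equation*}
For an $r \times r$ array of partitions $\Bxi = (\xi^{(a,b)})$, put
\begin{equation*}
z_{\Bxi} = \prod_{a,b}r^{l(\xi^{(a,b)})}z_{\xi^{(a,b)}}, \qquad
\gamma_{\Bxi} = \prod_{a,b}\prod_{j=1}^{l(\xi^{(a,b)})}
       \gamma_{a,b}\bigl(\xi_j^{(a,b)}\bigr).
\end{equation*}
Let $Z(\Bt)$ be the matrix indexed by $\SP_{n,r}$ with entries
$z_{\Bla,\Bmu}(\Bt) = \sum_{\Bxi}\gamma_{\Bxi}/z_{\Bxi}$, summed over the
arrays such that
\begin{equation*}
\tag{2.4.1}
\textstyle\bigcup_a\xi^{(a,b)} = \la^{(b)}\ \text{ for all } b, \qquad
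\bigcup_b\xi^{(a,b)} = \mu^{(a)}\ \text{ for all } a.
\end{equation*}
We shall see that $Z(\Bt)$ is invertible. Write
$Z(\Bt)\iv = (z'_{\Bnu,\Brho})$, and put $z'_{w,w'} = z'_{\Bnu,\Brho}$ when
$w, w'$ have types $\Bnu, \Brho$. Finally, put
\begin{equation*}
\tag{2.4.2}
\w_{\Bla,\Bmu}(\Bt) = \frac{1}{|W_{n,r}|^2}\sum_{w,w' \in W_{n,r}}
      \chi^{\Bla}(w)\,\ol{\chi^{\Bmu}(w')}\,z'_{w,w'}.
\end{equation*}

\begin{prop} % 2.5
The matrix $Z(\Bt)$ is invertible, and
$T\iv s_{\Bmu} = \sum_{\Bla}\w_{\Bla,\Bmu}(\Bt)s_{\Bla}$. Consequently
\begin{equation*}
\tag{2.5.1}
\w_{\Bla,\Bmu}(\Bt) = \lp s_{\Bmu}, s_{\Bla}\rp \in \SA, \qquad
\w_{\Bla,\Bmu}(\mathbf 0) = \delta_{\Bla,\Bmu}.
\end{equation*}
\end{prop}

\begin{proof}
Since $p_m^{[k]} = r\iv\sum_b\z^{-(b-1)(k-1)}p_m^{(b)}$, we have
\begin{equation*}
\tag{2.5.2}
Tp_m^{(a)} = p_m^{(a)} - \z^{a-1}\sum_k\z^{(a-1)(k-1)}t_k^m\,p_m^{[k]}
           = \sum_b\gamma_{a,b}(m)\,p_m^{(b)}.
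\end{equation*}
To expand the product $Tp_{\Bmu}$, we choose an index $b$ for each part of
each $\mu^{(a)}$. The parts of $\mu^{(a)}$ receiving the index $b$ form a
partition $\xi^{(a,b)}$, and the resulting term is $\gamma_{\Bxi}p_{\Bla}$ with
$\Bla$ as in (2.4.1). The number of choices giving $\Bxi$ is a product of
multinomial coefficients, one for each $a$ and each size of part, and it
equals $z_{\Bmu}/z_{\Bxi}$. Thus
\begin{equation*}
\tag{2.5.3}
T(z_{\Bmu}\iv p_{\Bmu}) = \sum_{\Bla}z_{\Bla,\Bmu}(\Bt)\,p_{\Bla}.
\end{equation*}
As $T$ is invertible, so is $Z(\Bt)$, and
$T\iv p_{\Brho} = \sum_{\Bnu}z'_{\Bnu,\Brho}z_{\Bnu}\iv p_{\Bnu}$. By (2.2.1),
the coefficient of $s_{\Bla}$ in $T\iv s_{\Bmu}$ is therefore
\begin{equation*}
\sum_{\Bnu,\Brho}z_{\Bnu}\iv z_{\Brho}\iv\,\chi^{\Bla}(w_{\Bnu})\,
      \ol{\chi^{\Bmu}(w_{\Brho})}\,z'_{\Bnu,\Brho}.
\end{equation*}
This is (2.4.2), grouped by conjugacy classes. Now (2.5.1) follows from 2.3.
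\end{proof}

\rmk % 2.6
In [S3, (2.9.1)] the two unions in (2.4.1) are printed in the opposite order,
which transposes $Z(\Bt)$. This is a misprint. Our order is the one obtained
in [S3, (2.8.7)], and the one required by the identity [S3, (2.9.2)] through
which $Z(\Bt)$ enters that paper. See also Remark 4.5.

\section{Hall-Littlewood functions and the algorithm}

\para % 3.1
Let $V = \bigoplus_{\Bd \in D}\BQ(\Bt)\otimes\Xi^{n_{\Bd}}$, with the
orthogonal sum of the forms (2.3.3). For $\vL = \vL_{\Bd}(\Bla)$, let
$s_{\vL}, h_{\vL}, q^{\pm}_{\vL}$ be the elements
$s_{\Bla}, h_{\Bla}, q^{\pm}_{\Bla}$ of the summand indexed by $\Bd$. (The
space used in [S3, 3.2, 3.4] is by definition a copy of $V$, with these bases
and this form transported to it.) Define $\BOm = (\w_{\vL,\vL'}(\Bt))$ by
\begin{equation*}
\w_{\vL,\vL'}(\Bt) = \begin{cases}
   \w_{\Bla,\Bmu}(\Bt) &\text{ if } \vL = \vL_{\Bd}(\Bla),\
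                                    \vL' = \vL_{\Bd}(\Bmu), \\
   0 &\text{ if } d(\vL) \ne d(\vL').
   \end{cases}
\end{equation*}
The \emph{Hall-Littlewood functions} $P^{\pm}_{\vL} \in V$
($\vL \in Z_{n,D}$) are defined by the following two conditions. Their
existence and uniqueness will be part of the theorem.
\par\medskip\noindent
(3.1.1) \ $P^{\pm}_{\vL} - s_{\vL}$ is a linear combination of the $s_{\vL'}$
with $\vL' \prec \vL$ and $\vL' \not\sim \vL$.
\par\medskip\noindent
(3.1.2) \ $\lp P^+_{\vL}, P^-_{\vL'}\rp = 0$ whenever $\vL \not\sim \vL'$.
\par\medskip\noindent
The \emph{Kostka functions} are the entries of the matrices
$K_{\pm}(\Bt) = (K^{\pm}_{\vL,\vL'}(\Bt))$ given by
\begin{equation*}
\tag{3.1.3}
s_{\vL} = \sum_{\vL'}K^{\pm}_{\vL,\vL'}(\Bt)P^{\pm}_{\vL'}.
\end{equation*}
We can now prove the main theorem, which is Theorem 4.4 of [S3] together with
Proposition 3.6 there.

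\begin{thm} % 3.2
\begin{enumerate}
\item
There is a unique pair of families $(P^+_{\vL})$, $(P^-_{\vL})$ satisfying
{\rm (3.1.1)} and {\rm (3.1.2)}. Their coefficients in the Schur basis lie in
$\SA$, and $P^{\pm}_{\vL}|_{\Bt = \mathbf 0} = s_{\vL}$.
\item
Over any field containing $\BQ(\Bt)$, the equation
\begin{equation*}
\tag{3.2.1}
\BP_-\BB\,{}^t\BP_+ = \BOm
\end{equation*}
has exactly one solution with $\BP_{\pm}$ unitriangular and $\BB$ block
diagonal. It is computed by the recursion {\rm (1.4.1)}, and
$\BP_{\pm} = K_{\pm}(\Bt)$.
\item
If $d(\vL) \ne d(\vL')$, the $(\vL,\vL')$-entries of $\BP_{\pm}$ and of $\BB$
are zero.
\end{enumerate}
\end{thm}

\begin{proof}
By (2.5.1), $\BOm$ has entries in $\SA$ and equals $I$ at $\Bt = \mathbf 0$. So
it is regular over $\SA$, and over any field containing $\SA$. By Lemma 1.4
(i), (ii), the equation (3.2.1) has a unique solution, whose three factors
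are defined over $\SA$ and equal $I$ at $\Bt = \mathbf 0$.
\par
Through (3.1.3), pairs of families satisfying (3.1.1) correspond bijectively
to pairs of unitriangular matrices $K_{\pm}$. For any such pair, let $B$ be
the matrix with $(\vL,\vL')$-entry $\lp P^+_{\vL'}, P^-_{\vL}\rp$. Since
$\w_{\vL,\vL'} = \lp s_{\vL'}, s_{\vL}\rp$ by (2.5.1), bilinearity gives
$\BOm = K_-B\,{}^tK_+$. Hence (3.1.2) holds if and only if
$K_-\iv\BOm\,{}^tK_+\iv$ is block diagonal, that is, if and only if
$K_{\pm} = \BP_{\pm}$. This proves (i) and (ii).
\par
Fix $\Bd \in D$. Let $E$ be the diagonal matrix with entry $-1$ at the
symbols of defect $\Bd$, and $1$ elsewhere. Then $E\BOm E = \BOm$, so
$\BP_{\pm}$ and $\BB$ commute with $E$ by Lemma 1.4 (iii). This proves (iii).
\end{proof}

\para % 3.3
The substitution also gives the characterization [S3, Thm.~3.9] of
Hall-Littlewood functions. Define bases $(Q^{\pm}_{\vL})$ of $V$ by
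\begin{equation*}
\lp Q^+_{\vL}, P^-_{\vL'}\rp = \lp P^+_{\vL}, Q^-_{\vL'}\rp
   = \delta_{\vL,\vL'}.
\end{equation*}
Given a similarity class $\SC$, let $V_{<}$ (resp.\ $V_{\le}$) be the span of
the $s_{\vL}$ whose class is $\prec \SC$ (resp.\ $\preceq \SC$). Let
$U^{\pm}_{>}$ (resp.\ $U^{\pm}_{\ge}$) be the span of the $q^{\pm}_{\vL}$ whose
class is $\succ \SC$ (resp.\ $\succeq \SC$).

\begin{thm} % 3.4
For $\vL \in \SC$ we have
\begin{equation*}
(s_{\vL} + V_{<}) \cap U^{\pm}_{\ge} = \{P^{\pm}_{\vL}\}, \qquad
V_{\le} \cap (q^{\pm}_{\vL} + U^{\pm}_{>}) = \{Q^{\pm}_{\vL}\}.
\end{equation*}
The matrices expressing $P^{\pm}$ in the basis $q^{\pm}$, and $Q^{\pm}$ in the
basis $s$, have non-singular diagonal blocks.
\end{thm}

\begin{proof}
Put $T_+ = T$, and define $T_-$ by
$T_-p_m^{[k]} = p_m^{[k]} - t_k^m\,p_m^{[k+1]}$. As in 2.3, $T_-$ is invertible
and $q^-_{\Bla} = T_-h_{\Bla}$. In the identity
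\begin{equation*}
\sum_{\Bla}s_{\Bla}(x)s_{\Bla}(y)
   = \exp\sum_{k,m}\frac{1}{m}p_m^{[k]}(x)p_m^{[k]}(y)
\end{equation*}
of [M, I.4], applying $T_+$ in $x$ or $T_-$ in $y$ gives the same result. So
$T_+$ and $T_-$ are adjoint for $\lp\ ,\ \rp_0$, and (2.3.3) yields
$\lp T_+s_{\vL}, s_{\vL'}\rp = \lp s_{\vL}, T_-s_{\vL'}\rp
= \delta_{\vL,\vL'}$. Passing to dual bases in (3.1.3), we get
\begin{equation*}
\tag{3.4.1}
Q^{\pm}_{\vL} = \sum_{\vL'}K^{\mp}_{\vL',\vL}(\Bt)\,T_{\pm}s_{\vL'}.
\end{equation*}
\par
Next, $h_{\vL} - s_{\vL}$ involves only those $s_{\vL'}$ for which
$a(\vL') < a(\vL)$. Indeed, suppose that $s_{\Bla}$ occurs in
$h_{\Bmu} - s_{\Bmu}$. By [M, I.6 and I, (1.16)], one passes from $\Bla$ to
$\Bmu$ by a non-empty chain of $r$-partitions, each step moving a box to a
lower row of the same component. Such a step replaces two entries $u, v$ of
the symbol, with $u \ge v + 2$, by $u - 1, v + 1$. This increases $\min(u,v)$,
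and by concavity it does not decrease $\min(u,c) + \min(v,c)$ for any $c$. So
each step increases $a$.
\par
As $q^{\pm}_{\vL} = T_{\pm}h_{\vL}$, it now follows from (3.4.1) that
$Q^{\pm}_{\vL} \in q^{\pm}_{\vL} + U^{\pm}_{>}$. By (3.1.2), the families
$(P^{\pm}_{\vL})_{\vL \in \SC}$ and $(Q^{\pm}_{\vL})_{\vL \in \SC}$ are bases of
one subspace $V^{\pm}_{\SC}$, and $V$ is the direct sum of these subspaces. By
triangularity, $V_{<}$, $V_{\le}$, $U^{\pm}_{\ge}$, $U^{\pm}_{>}$ are the sums of
the $V^{\pm}_{\SC'}$ over $\SC' \prec \SC$, $\SC' \preceq \SC$,
$\SC' \succeq \SC$, $\SC' \succ \SC$ respectively. This gives the two
intersections. The diagonal blocks in question are the transition matrices
between the two bases of $V^{\pm}_{\SC}$.
\end{proof}

\section{Reduction to the one-parameter case}

\para % 4.1
Everything above holds with the same proofs when $t_1, \dots, t_r$ are all
replaced by one indeterminate $t$. We write $T_0$, $\BOm(t)$ and $K_{\pm}(t)$
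for the resulting objects. By (2.5.2), $T_0$ multiplies $p_m^{(a)}$ by
$1 - \z^{a-1}t^m$, so that $T_0p_{\Bnu} = \det(1 - tw_{\Bnu})p_{\Bnu}$. Hence
Proposition 2.5 and (2.2.1) give
\begin{equation*}
\tag{4.1.1}
\w_{\Bla,\Bmu}(t) = \frac{1}{|W'|}\sum_{w \in W'}
    \frac{\chi^{\Bla}(w)\,\ol{\chi^{\Bmu}(w)}}{\det(1 - tw)}
\qquad (\Bla, \Bmu \in \SP_{n',r},\ W' = W_{n',r}).
\end{equation*}
The modified Kostka functions are
$\wt K^{\pm}_{\vL,\vL'}(t) = t^{a(\vL')}K^{\pm}_{\vL,\vL'}(t\iv)$. Put
$\mathbb G(t) = t^{N^*}\prod_{i=1}^n(t^{ir} - 1)$, where $N^*$ is the number of
reflections in $W_{n,r}$. The matrix $\wt\BOm$ of [S3, 4.5] is zero between
different defects, and its entry at $(\vL_{\Bd}(\Bla), \vL_{\Bd}(\Bmu))$ is
\begin{equation*}
\mathbb G(t)\,\frac{t^{n'}}{|W'|}\sum_{w \in W'}
    \frac{\chi^{\Bla}(w)\,\ol{\chi^{\Bmu}(w)}}{\det(t - w)},
\qquad n' = n_{\Bd}.
\end{equation*}

\begin{thm} % 4.2
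The equation $\wt\BP_-\wt\BB\,{}^t\wt\BP_+ = \wt\BOm$ has exactly one solution
in which $\wt\BB$ is block diagonal and $\wt\BP_{\pm}$ are block lower
triangular with diagonal blocks $t^{a(\vL)}I$. We have
$\wt\BP_{\pm} = (\wt K^{\pm}_{\vL,\vL'}(t))$, and all three factors vanish
between different defects.
\end{thm}

\begin{proof}
By (4.1.1), $\wt\BOm = \mathbb G(t)\BOm(t\iv)$. Put $S = \Diag(t^{a(\vL)})$. The
conditions say exactly that $\wt\BP_-S\iv$, $\mathbb G(t)\iv S\wt\BB S$,
$\wt\BP_+S\iv$ are the factors of $\BOm(t\iv)$ in Lemma 1.4. Now apply Theorem
3.2 with the parameter $t\iv$.
\end{proof}

\para % 4.3
We return to $r$ parameters. Let $t$ be an $r$-th root of $t_1\cdots t_r$ in an
extension field of $\BC(\Bt)$. It is transcendental over $\BC$, so 4.1 applies
to it. Put $c_k = t_1\cdots t_{k-1}/t^{k-1}$. Then $c_{r+1} = c_1 = 1$, and
$t_{k-1} = tc_k/c_{k-1}$ for all $k$ modulo $r$. For $\vL = \vL_{\Bd}(\Bla)$, put
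$c_{\vL} = \prod_{k=1}^r c_k^{|\la^{(k)}|}$.

\begin{thm} % 4.4
For all $\vL, \vL' \in Z_{n,D}$ we have
\begin{equation*}
\w_{\vL,\vL'}(\Bt) = \frac{c_{\vL'}}{c_{\vL}}\,\w_{\vL,\vL'}(t), \qquad
K^{\pm}_{\vL,\vL'}(\Bt)
   = \Bigl(\frac{c_{\vL}}{c_{\vL'}}\Bigr)^{\pm 1}K^{\pm}_{\vL,\vL'}(t).
\end{equation*}
\end{thm}

\begin{proof}
Let $R$ be the substitution $x^{(k)} \mapsto c_kx^{(k)}$. Then
\begin{equation*}
R\iv T_0R\,p_m^{[k]} = p_m^{[k]} - (tc_k/c_{k-1})^m\,p_m^{[k-1]} = Tp_m^{[k]},
\end{equation*}
so $T = R\iv T_0R$. In the Schur basis, $R$ is the matrix $\Diag(c_{\vL})$.
Hence $\BOm = R\iv\BOm(t)R$ by Proposition 2.5, and Lemma 1.4 (iii) gives the
second formula.
\end{proof}

\rmk % 4.5
Thus the multi-parameter Kostka functions can be computed from the single sum
(4.1.1), without forming or inverting $Z(\Bt)$. For example, take $r = 2$ and
one defect with $n_{\Bd} = 1$. Let $\vL, \vL'$ correspond to $((1),\emptyset)$,
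$(\emptyset,(1))$, and assume that $\vL' \prec \vL$, $\vL' \not\sim \vL$. Then
$K^{\pm}_{\vL,\vL'}(t) = t$, whence $K^+_{\vL,\vL'}(\Bt) = t_2$ and
$K^-_{\vL,\vL'}(\Bt) = t_1$. Transposing $Z(\Bt)$ would interchange these two
values in the solution of (3.2.1), so the correction in Remark 2.6 is needed.

\section{Generalized Green functions of $Sp_{2n}$}

\para % 5.1
Let $G = Sp_{2n}$ over $\mathbf F_q$, with Frobenius map $F$. Take $r = 2$ and
$\alpha = 1$. Take $e = 2$, $\Bs = (0,1)$ if $q$ is odd, and $e = 4$,
$\Bs = (0,2)$ if $q$ is even. A defect is now an odd integer $d = m_1 - m_2$.
Put $n_d = n - ed(d-1)/4$, and let $D$ be the set of odd $d$ with $n_d \ge 0$.
We use the same results on $G$ as [S3, \S 5], namely (5.1.1), (5.1.2) and
Theorem 5.2 below.
\par\medskip\noindent
(5.1.1) \ ([L1, \S 12], [LS, \S 2].) The set $Z_{n,D}$ parametrizes the pairs
$(C,\SE)$ of a unipotent class and a simple $G$-equivariant local system on
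it. Two symbols have the same class $C$ if and only if they are similar. The
symbols of defect $d$ form one series of the generalized Springer
correspondence, with Levi subgroup
$L \simeq GL_1^{n_d} \times Sp_{2n - 2n_d}$ and $N_G(L)/L \simeq W_{n_d,2}$. The
character $\chi^{\vL}$ attached to $\vL = \vL_d(\Bla)$ is $\chi^{\Bla}$, up to
interchanging the two components of $\Bla$ throughout the series.
\par\medskip\noindent
(5.1.2) \ ([L3, 4.4]; cf.\ [S3, 5.4].) If $\vL$ corresponds to $(C,\SE)$, then
$a(\vL) = (\dim G - n - \dim C)/2$.
\par\medskip
Let $X_{\vL}$ and $Y_{\vL}$ be the characteristic functions of
$\operatorname{IC}(\ol C,\SE)$ and of $\SE$, normalized as in [L2, 24.2] and
extended by zero to all unipotent elements of $G^F$. The generalized Green
functions of $G$ are explicit linear combinations of the $X_{\vL}$
([L2, \S 24]). Write $X_{\vL} = \sum_{\vL'}p_{\vL,\vL'}Y_{\vL'}$ and
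$P = (p_{\vL,\vL'})$. If $\vL, \vL'$ belong to the classes $C, C'$, then
$p_{\vL,\vL'} = 0$ unless $C' \subset \ol C$, and
$p_{\vL,\vL'} = \delta_{\vL,\vL'}$ if $C = C'$. By (5.1.2), $P$ is therefore
unitriangular for every order as in 1.2.

\begin{thm}[{Lusztig [L2, Thm.~24.4]}] % 5.2
There is a block diagonal matrix $B$ such that
$PB\,{}^t\!P = (\w^G_{\vL,\vL'})$. Here $\w^G_{\vL,\vL'} = 0$ if
$d(\vL) \ne d(\vL')$, and for $d(\vL) = d(\vL') = d$,
\begin{equation*}
\w^G_{\vL,\vL'} = q^{\,n_d - \dim G + (\dim C + \dim C')/2}\,
   \frac{|G^F|}{|W_{n_d,2}|}\sum_{w \in W_{n_d,2}}
   \frac{\chi^{\vL}(w)\chi^{\vL'}(w)}{|Z^0(L_w)^F|},
\end{equation*}
where $Z^0(L_w)$ is the connected center of the Levi subgroup $L$ twisted
by $w$.
\end{thm}

For $r = 2$ the characters in (4.1.1) are real, so $\BOm(t)$ is symmetric. By
uniqueness $K_+(t) = K_-(t)$, and we drop the sign.

\begin{thm} % 5.3
The functions $\wt K_{\vL,\vL'}(t)$ have no pole at $t = q$, and
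\begin{equation*}
X_{\vL} = q^{-a(\vL)}\sum_{\vL' \in Z_{n,D}}\wt K_{\vL,\vL'}(q)\,Y_{\vL'}
\qquad (\vL \in Z_{n,D}).
\end{equation*}
\end{thm}

\begin{proof}
We have $|Z^0(L_w)^F| = \det(q - w) = q^{n_d}\det(1 - q\iv w)$, and this number
is positive. By (4.1.1), the part of $\BOm(q\iv)$ belonging to each defect is
the Gram matrix of linearly independent real functions with respect to
positive weights. So $\BOm(q\iv)$ is positive definite, and $\BOm(t)$ is regular
over the local ring of $\BQ[t]$ at $t = q\iv$. By Lemma 1.4 and Theorem 3.2,
$K(t)$ has entries in that ring, and $K(q\iv)$ is the unitriangular factor of
$\BOm(q\iv)$.
\par
The interchange in (5.1.1) multiplies all characters of a series by one
character with values $\pm 1$, so it does not affect $\w^G_{\vL,\vL'}$. Put
$S = \Diag(q^{a(\vL)})$. Then (4.1.1) and (5.1.2) give
\begin{equation*}
(\w^G_{\vL,\vL'}) = q^{-n}|G^F|\,S\iv\BOm(q\iv)S\iv.
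\end{equation*}
By Theorem 5.2 and Lemma 1.4, $P = S\iv K(q\iv)S$. In other words,
$p_{\vL,\vL'} = q^{-a(\vL)}\wt K_{\vL,\vL'}(q)$.
\end{proof}

\end{document}
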